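\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title{Critical martingale convergence in branching random walks\\ via Abel means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Hu and Shi
[\textit{Ann. Probab.} \textbf{37} (2009) 742--789] on the normalization of the
critical additive martingale $W_n$ of a branching random walk. We prove it in the
stronger form due to A\"id\'ekon and Shi: $n^{1/2}W_n$ converges in probability to a
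multiple of the limit of the derivative martingale. A telescoping identity and
dominated convergence give the asymptotics of $\sum_n e^{-\lambda n}W_n$ as
$\lambda\to0$, and a Tauberian argument valid for any nonnegative martingale does
the rest. The existence and positivity of the limit are proved along the way. No
spine, conditioned random walk or ballot estimate is used.
\end{abstract}

\noindent\textit{AMS subject classification.} 60J80.\\
\textit{Key words and phrases.} Branching random walk, Seneta--Heyde norming,
derivative martingale, Tauberian theorem.

\section{Introduction}\label{s:intro}

\subsection{Branching random walk and the critical martingale}

A particle placed at $0$ has $N$ children, whose positions are the points of a point
process on $\mathbb R$. Every later particle reproduces independently by the same
rule, displacements being measured from its own position. Let $\T$ be the
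genealogical tree. For $u\in\T$, let $|u|$ be the generation and $V(u)$ the position
of $u$, and let $\F_n$ be the sigma-field generated by the process up to generation
$n$. Put
\[
W_{n,\beta}:=\sum_{|u|=n}e^{-\beta V(u)},\qquad \psi(\beta):=\log\E\{W_{1,\beta}\}.
\]
Our hypotheses are that, for some $\delta\in(0,1]$,
\begin{gather}
\E\{N^{1+\delta}\}<\infty,\qquad \psi(1+\delta)<\infty,\label{moments}\\
\psi(0)>0,\qquad \psi(1)=\psi'(1)=0.\label{boundary}
\end{gather}
These are the hypotheses of Hu and Shi \cite{HS}, except that we omit their condition
that $\psi$ be finite at some negative point. The extinction probability $q$ is less
than $1$, and
\[
\sigma^2:=\E\Bigl\{\sum_{|u|=1}V(u)^2e^{-V(u)}\Bigr\}=\psi''(1)\in(0,\infty),
\]
since $\sigma=0$ would force $\psi(0)=\psi(1)$. By \eqref{boundary}, both
\[
W_n:=W_{n,1}\qquad\text{and}\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)}
\]
are martingales, called the \emph{additive} and the \emph{derivative} martingale.

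The additive martingale tends to $0$ (see Lyons \cite{Lyons}), and Biggins and
Kyprianou \cite{BK05} asked whether a deterministic rescaling makes it converge to a
nondegenerate limit. Theorem~1.1 of Hu and Shi \cite{HS} gives the answer: there are
constants $\lambda_n$, bounded above and below by positive multiples of $n^{1/2}$,
such that, given survival, $\lambda_nW_n$ converges in law to a strictly positive
random variable. Our purpose is to give a simple proof of that theorem, in the
following sharper form obtained by A\"id\'ekon and Shi \cite{AS}.

\begin{theorem}\label{t:main}
Under \eqref{moments} and \eqref{boundary}, $D_n$ converges almost surely to a finite
limit $D_\infty$, which is strictly positive almost surely on survival, and
\begin{equation}\label{main}
n^{1/2}W_n\longrightarrow\Bigl(\frac{2}{\pi\sigma^2}\Bigr)^{1/2}D_\infty
\qquad\text{in probability.}
\end{equation}
\end{theorem}

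\begin{remark}
Convergence in probability is preserved by conditioning on survival, so the theorem
of Hu and Shi follows, with $\lambda_n$ a constant multiple of $n^{1/2}$. They
describe the limit law as that of a nonzero nonnegative solution of
\begin{equation}\label{fixed}
\xi\overset{\text{law}}{=}\sum_{|u|=1}e^{-V(u)}\xi^{(u)},
\end{equation}
conditioned to be positive, where the $\xi^{(u)}$ are copies of $\xi$, independent of
each other and of $\F_1$. We shall see in \eqref{decomp} that $D_\infty$ is such a
solution. The solution is unique up to scale (Liu \cite{Liu}), so a suitable constant
in $\lambda_n$ gives exactly their law. Uniqueness serves only to match the two
descriptions, and is not used in our proofs.
\end{remark}

\subsection{Earlier proofs and optimal assumptions}

The proof in \cite{HS} rests on sharp estimates for the fractional moments of $W_n$
and $W_{n,\beta}$, which in turn require bounds on the minimal position. (That paper
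also contains limit theorems for the minimal position and for polymers, which we do
not treat.) A\"id\'ekon and Shi \cite{AS} proved \eqref{main} by a second moment
computation along a spine conditioned to stay positive. Kyprianou and Madaule
\cite{KM} gave an argument based on a spine and $L^p$ estimates, and Lacoin
\cite{Lacoin} gave short proofs of the analogous results for Gaussian multiplicative
chaos.

The simplest proof we know of is that of Boutaud and Maillard \cite{BM}. It uses the
spinal decomposition, Kozlov's asymptotics \cite{Kozlov} for the probability that a
random walk stays positive, limit theorems for the walk so conditioned, and a formula
for the potential kernel of the killed walk. It quotes the convergence of $D_n$ from
Biggins and Kyprianou \cite{BK04}, and the positivity of $D_\infty$ from A\"id\'ekon
\cite{Aidekon}. None of these results is needed below.

In \cite{AS} and \cite{BM}, $N$ may be infinite, and \eqref{moments}--\eqref{boundary}
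are weakened to
\begin{equation}\label{optimal}
\begin{gathered}
\E\{N\}>1,\qquad \E\{W_1\}=1,\qquad \E\{D_1\}=0,\qquad \sigma^2<\infty,\\
\E\{W_1\log_+^2W_1\}+\E\{\widetilde X\log_+\widetilde X\}<\infty,
\end{gathered}
\end{equation}
where $\widetilde X:=\sum_{|u|=1}V(u)^+e^{-V(u)}$. Given the first line, the second is
necessary for $D_\infty$ to be nontrivial (Chen \cite{Chen}). The simplification does
not come from our stronger hypotheses: after two changes, the same proof gives the
general result.

\begin{theorem}\label{t:optimal}
The conclusions of Theorem \ref{t:main} hold under \eqref{optimal}.
\end{theorem}

\subsection{Abel means}

Instead of estimating $W_n$ at a fixed time, we study its generating function.
Theorem \ref{t:main} is the combination of the next two statements. The second has
nothing to do with branching.

\begin{proposition}\label{p:abel}
Under \eqref{moments} and \eqref{boundary}, $D_n$ converges almost surely to a finite
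limit $D_\infty$, which is strictly positive almost surely on survival, and, as
$\lambda\downarrow0$,
\begin{equation}\label{abel}
\lambda^{1/2}\sum_{n\ge0}e^{-\lambda n}W_n\longrightarrow\frac{2^{1/2}}{\sigma}D_\infty
\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proposition}\label{p:tauber}
Let $(Z_n)$ be a nonnegative martingale and $Z$ a finite random variable. If
$\lambda^{1/2}\sum_{n\ge0}e^{-\lambda n}Z_n\to\pi^{1/2}Z$ in probability as
$\lambda\downarrow0$, then $n^{1/2}Z_n\to Z$ in probability.
\end{proposition}

The idea behind \eqref{abel} is to replace the derivative $D_n$ by the difference
quotient $(W_n-W_{n,1+\theta})/\theta$. Discounted at rate $\lambda=\psi(1+\theta)$,
this process is a martingale minus a multiple of $\sum_{k<n}e^{-\lambda k}W_k$. The
process itself tends to $0$, so the full sum is a multiple of the limit of that
martingale. As $\theta\to0$, the increments of the martingale tend to those of $D_n$.
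The exponent $1/2$ comes from $\psi(1+\theta)\sim\sigma^2\theta^2/2$.

Several tools are borrowed. Truncation at a barrier is standard; see \cite{BK04}.
Control of additive martingales through their increments, uniformly in the parameter,
goes back to Biggins \cite{Biggins}. Summing the increments over the particles above
a barrier, and bounding the result by the duality lemma, is the method of Kolesko and
Meiners \cite{KoM} for complex martingales. The proof of Proposition \ref{p:tauber}
starts with Karamata's polynomial approximation. It then imitates the monotone density
theorem (Feller \cite{Feller}, Section XIII.5), with Jensen's inequality in place of
monotonicity, and its last step is close to the Laplace transform criterion in the
appendix of \cite{BM}. Madaule \cite{Madaule} also recovers $D_\infty$ by letting
$\beta\to1$, but from below and with \eqref{main} as an input. We have not seen the
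route through \eqref{abel} used before.

The remaining sections contain:
\begin{itemize}
\item Section \ref{s:prelim}: two preliminary lemmas.
\item Section \ref{s:abel}: the proof of Proposition \ref{p:abel}.
\item Section \ref{s:tauber}: the proofs of Proposition \ref{p:tauber} and Theorem \ref{t:main}.
\item Section \ref{s:optimal}: the proof of Theorem \ref{t:optimal}, which is not needed for Theorem \ref{t:main}.
\end{itemize}

We write $\overleftarrow v$ for the parent of $v$, and $x^\pm:=\max\{\pm x,0\}$.
Constants $c_1,c_2,\dots$ are finite, and may depend on the reproduction law and on
the barrier level $a$ introduced below.

\section{Preliminary: particles above a barrier}\label{s:prelim}

Only the first line of \eqref{optimal}, which follows from \eqref{moments} and
\eqref{boundary}, is used in this section. Let $(S_n)$ be the random walk with $S_0=0$
and step law $\E\{F(S_1)\}=\E\{\sum_{|u|=1}e^{-V(u)}F(V(u))\}$. Its steps have mean $0$
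and variance $\sigma^2\in(0,\infty)$. Induction on $n$ gives the many-to-one formula:
for measurable $F\ge0$,
\begin{equation}\label{mto}
\E\Bigl\{\sum_{|u|=n}e^{-V(u)}F\bigl(V(u_0),\dots,V(u_n)\bigr)\Bigr\}
=\E\{F(S_0,\dots,S_n)\},
\end{equation}
where $u_0,\dots,u_n=u$ is the ancestral line of $u$.

For $a\ge0$, let $\T^a$ be the set of particles whose whole ancestral line lies in
$[-a,\infty)$, and let $E_a:=\{\T^a=\T\}$. By \eqref{mto},
\begin{equation}\label{green}
\E\Bigl\{\sum_{u\in\T^a}e^{-V(u)}F(V(u))\Bigr\}=\int F\,dU_a,\qquad
U_a(dx):=\sum_{n\ge0}\P\Bigl\{S_n\in dx,\ \min_{k\le n}S_k\ge-a\Bigr\}.
\end{equation}
The following facts are well known.

\begin{lemma}\label{l:barrier}
{\rm(i)} $\P(E_a)\to1$ as $a\to\infty$. Almost surely, $W_n\to0$, and all particles of
all sufficiently late generations have positive positions.

{\rm(ii)} For every $a\ge0$, we have $\sup_xU_a([x,x+1])<\infty$.
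\end{lemma}

\begin{proof}
(i) The nonnegative martingale $W_n$ converges, so it is almost surely bounded. As
$e^{-V(u)}\le W_{|u|}$, the positions are bounded below, and $\P(E_a)\to1$. A
nondegenerate centered walk is unbounded below, so
$\E\{W_n\one_{E_a}\}\le\P\{\min_{k\le n}S_k\ge-a\}\to0$. By Fatou's lemma, $W_n\to0$ on
each $E_a$, hence almost surely. All positions in generation $n$ are positive once
$W_n<1$.

(ii) Reversing the order of the first $n$ steps turns $\{\min_{k\le n}S_k\ge0\}$ into
$\{S_n=\max_{k\le n}S_k\}$ and preserves $S_n$. Thus $U_0$ is the renewal measure of
the weak ascending ladder heights; this is the duality lemma (\cite{Feller}, Section
XII.2). These heights form a random walk whose steps are nonnegative and not almost
surely zero. Hence $U_0([x,x+b])\le U_0([0,b])<\infty$ for all $x$ and all $b>0$.

For general $a$, choose $\ell$ and $b$ so that the event
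$A:=\{S_1,\dots,S_\ell\ge0,\ a\le S_\ell\le b\}$ has positive probability. The Markov
property at time $\ell$ gives $\P(A)\,U_a([x,x+1])\le U_0([x+a,x+b+1])$.
\end{proof}

Let $\varphi(z):=\min\{|z|,z^2\}$. This function is nondecreasing in $|z|$, and
satisfies $\varphi(2z)\le4\varphi(z)$ and $\varphi(z)\le|z|^p$ for $1\le p\le2$.

\begin{lemma}\label{l:series}
Suppose that, for each $n$, the variables $\zeta_u$, $|u|=n$, are
$\F_{n+1}$-measurable, and are independent and centered given $\F_n$. If
$\Phi:=\E\{\sum_{u\in\T}\varphi(\zeta_u)\}<\infty$, then the martingale
$\sum_{|u|<n}\zeta_u$ converges almost surely and in $L^1$, and its limit has $L^1$
norm at most $\Phi^{1/2}+2\Phi$.
\end{lemma}

\begin{proof}
Split $\zeta_u$ into $\zeta_u\one_{\{|\zeta_u|\le1\}}$ and
$\zeta_u\one_{\{|\zeta_u|>1\}}$, and center each part given $\F_{|u|}$. The first parts
are orthogonal, so they form a martingale with second moment at most $\Phi$. The
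absolute values of the second parts have a sum with mean at most $2\Phi$.
\end{proof}

\section{Proof of Proposition \ref{p:abel}}\label{s:abel}

In this section \eqref{moments} and \eqref{boundary} are in force. For
$0<\theta\le\delta$, define
\[
g_\theta(x):=e^{-x}\,\frac{1-e^{-\theta x}}{\theta},\qquad
\rho_\theta:=e^{-\psi(1+\theta)}\in(0,1),
\]
and let $g_0(x):=xe^{-x}$ and $\rho_0:=1$ be their limits as $\theta\to0$. The
fluctuation caused by the reproduction of a particle $u$ is
\[
\xi_u(\theta):=\sum_{\overleftarrow v=u}g_\theta(V(v))
-\E\Bigl\{\sum_{\overleftarrow v=u}g_\theta(V(v))\Bigm|\F_{|u|}\Bigr\},
\]
the conditional expectation being the integral over the displacements of the children
of $u$. We need one estimate.

\begin{lemma}\label{l:dom}
There is $\theta_0>0$ such that every $\xi_u$ is continuous on $[0,\theta_0]$, and
$\xi_u^*:=\sup_{0\le\theta\le\theta_0}|\xi_u(\theta)|$ satisfies
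\[
\E\Bigl\{\sum_{u\in\T^a}\varphi(\xi_u^*)\Bigr\}<\infty\qquad\text{for all }a\ge0.
\]
\end{lemma}

\begin{proof}
Let $b:=1+\delta/2$ and $\alpha:=b/(1+\delta)<1$. H\"older's inequality gives
$W_{1,b}\le N^{1-\alpha}W_{1,1+\delta}^\alpha$. Applying it again and using
\eqref{moments}, we see that $X:=N+W_{1,b}$ belongs to $L^p$, where $p\in(1,1+\delta)$
is defined by $1/p=\alpha+(1-\alpha)/(1+\delta)$.

Fix $\eta\in(0,\delta/2]$ with $(1-\eta)p>1$, and let $\theta_0:=\eta/2$. For
$\theta\le\theta_0$, we have
$|g_\theta(x)|\le|x|e^{-x+\theta|x|}\le c_1e^{-x+\eta|x|}$. Therefore
\[
|g_\theta(x+y)|\le c_2\,e^{-(1-\eta)x}(1+e^{-by}),\qquad x\ge-a,\ y\in\mathbb R.
\]
This gives the continuity, by dominated convergence. It also gives, for $u\in\T^a$,
\[
\xi_u^*\le c_2\,e^{-(1-\eta)V(u)}(X_u+\E\{X\}),
\]
where $X_u$ is a copy of $X$ independent of $\F_{|u|}$. By \eqref{green},
\[
\E\Bigl\{\sum_{u\in\T^a}\varphi(\xi_u^*)\Bigr\}
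\le\E\Bigl\{\sum_{u\in\T^a}(\xi_u^*)^p\Bigr\}
\le c_3\int_{[-a,\infty)}e^{-[(1-\eta)p-1]x}\,U_a(dx),
\]
which is finite by Lemma \ref{l:barrier}(ii).
\end{proof}

The event $\{u\in\T^a\}$ is determined by $\F_{|u|}$. So, by Lemmas \ref{l:series} and
\ref{l:dom}, for each $\theta\in[0,\theta_0]$ the centered martingale
\[
M_n^a(\theta):=\sum_{u\in\T^a,\ |u|<n}\rho_\theta^{|u|+1}\xi_u(\theta)
\]
converges almost surely and in $L^1$ to a limit $M^a_\infty(\theta)$. Now apply Lemma
\ref{l:series} to
$\zeta_u:=\one_{\{u\in\T^a\}}[\rho_\theta^{|u|+1}\xi_u(\theta)-\xi_u(0)]$. Each
$\zeta_u$ tends to $0$ with $\theta$, and
$\varphi(\zeta_u)\le4\varphi(\xi_u^*)\one_{\{u\in\T^a\}}$. Hence $\Phi\to0$ by dominated
convergence, and
\begin{equation}\label{cont}
M_\infty^a(\theta)\longrightarrow M_\infty^a(0)\qquad\text{in }L^1,
\text{ as }\theta\downarrow0.
\end{equation}
It remains to identify the two sides of \eqref{cont}.

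\begin{proof}[Proof of Proposition \ref{p:abel}: the derivative martingale]
We have $D_0=0$ and $D_{n+1}-D_n=\sum_{|u|=n}\xi_u(0)$, so $D_n=M_n^a(0)$ on $E_a$.
By Lemma \ref{l:barrier}(i), $D_n$ converges almost surely to a finite limit
$D_\infty\ge0$, and
\begin{equation}\label{D}
D_\infty=M_\infty^a(0)\qquad\text{on }E_a.
\end{equation}

Let $\widehat D_n:=\sum_{u\in\T^0,\,|u|=n}V(u)e^{-V(u)}$. If a particle of $\T^0$ has a
child $v\notin\T^0$, then $V(v)e^{-V(v)}<0$. Discarding such children can only increase
the sum, so
\[
\widehat D_{n+1}-\widehat D_n\ge\sum_{u\in\T^0,\ |u|=n}\xi_u(0)
=M_{n+1}^0(0)-M_n^0(0).
\]
Thus $\widehat D_n-M_n^0(0)$ is nondecreasing. At $n=1$ it equals
$\sum_{|u|=1}V(u)^-e^{-V(u)}$. For large $n$ all positions are positive, so
$D_n\ge\widehat D_n$. Consequently,
\[
D_\infty\ge M_\infty^0(0)+\sum_{|u|=1}V(u)^-e^{-V(u)}.
\]
The right-hand side has mean $\E\{S_1^-\}>0$. Therefore $r:=\P\{D_\infty=0\}<1$.

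Let a superscript $(u)$ refer to the branching random walk of the descendants of $u$,
seen from $V(u)$. Then $D_{n+1}=\sum_{|u|=1}e^{-V(u)}[D_n^{(u)}+V(u)W_n^{(u)}]$, and
letting $n\to\infty$ gives
\begin{equation}\label{decomp}
D_\infty=\sum_{|u|=1}e^{-V(u)}D_\infty^{(u)}.
\end{equation}
Hence $r=\E\{r^N\}$. Since $\E\{s^N\}<s$ for $q<s<1$, we get $r\le q$. But $D_\infty=0$
on extinction, so $D_\infty>0$ almost surely on survival.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:abel}: the Abel means]
Let $0<\theta\le\theta_0$, write $\rho$ for $\rho_\theta$, and set
\[
Y_n:=\sum_{|u|=n}g_\theta(V(u))=\frac{W_n-W_{n,1+\theta}}{\theta}.
\]
Both $W_n$ and $\rho^nW_{n,1+\theta}$ are martingales, so
\begin{equation}\label{drift}
\rho\,\E\{Y_{n+1}\mid\F_n\}=\frac{\rho W_n-W_{n,1+\theta}}{\theta}
=Y_n-\frac{1-\rho}{\theta}\,W_n.
\end{equation}
Since $\sum_{|u|=n}\xi_u(\theta)=Y_{n+1}-\E\{Y_{n+1}\mid\F_n\}$ and $Y_0=0$, a
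telescoping sum gives
\[
M_n^a(\theta)=\rho^nY_n+\frac{1-\rho}{\theta}\sum_{k<n}\rho^kW_k\qquad\text{on }E_a.
\]
For large $n$ we have $0\le Y_n\le W_n/\theta$, which tends to $0$. We arrive at the
identity
\begin{equation}\label{identity}
M_\infty^a(\theta)=R(\theta):=\frac{1-\rho_\theta}{\theta}\sum_{k\ge0}\rho_\theta^kW_k
\qquad\text{a.s. on }E_a.
\end{equation}
By \eqref{cont}, \eqref{D} and \eqref{identity}, and because $\P(E_a)\to1$, we have
$R(\theta)\to D_\infty$ in probability as $\theta\downarrow0$.

Finally, $\lambda:=-\log\rho_\theta$ is a continuous increasing function of $\theta$,
equivalent to $\sigma^2\theta^2/2$ as $\theta\downarrow0$. Hence
$(1-\rho_\theta)/\theta\sim\sigma(\lambda/2)^{1/2}$, and \eqref{abel} follows.
\end{proof}

\section{Proofs of Proposition \ref{p:tauber} and Theorem \ref{t:main}}\label{s:tauber}

We pass from Abel means to averages over windows, and then to single terms.

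\begin{proof}[Proof of Proposition \ref{p:tauber}]
Define measures on $[0,\infty)$ by $\mu_n(I):=n^{-1/2}\sum_{k:\,k/n\in I}Z_k$ and
$\mu(dt):=t^{-1/2}\,dt$. For each integer $j\ge1$, the hypothesis with $\lambda=j/n$
says that, in probability,
\[
\int e^{-jt}\,\mu_n(dt)\longrightarrow(\pi/j)^{1/2}Z=Z\int e^{-jt}\,\mu(dt).
\]
So $\int h\,d\mu_n\to Z\int h\,d\mu$ in probability whenever $h(t)=e^{-t}P(e^{-t})$ with
$P$ a polynomial. Let $I\subset(0,\infty)$ be a compact interval. By the Weierstrass
theorem, there are two such functions with $h_-\le\one_I\le h_+$ and
$\int(h_+-h_-)\,d\mu$ as small as we wish. Hence $\mu_n(I)\to Z\mu(I)$ in probability.

Fix $\varepsilon\in(0,1)$. Let $A_n^-$ and $A_n^+$ be the arithmetic means of
$n^{1/2}Z_k$ over the integers $k$ in $[(1-\varepsilon)n,n]$ and in
$[n,(1+\varepsilon)n]$, respectively. We have just shown that
\begin{equation}\label{windows}
A_n^\pm\longrightarrow z_\varepsilon^\pm Z\quad\text{in probability},\qquad
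z_\varepsilon^\pm:=\frac2\varepsilon\,\bigl|(1\pm\varepsilon)^{1/2}-1\bigr|.
\end{equation}
Note that $z_\varepsilon^\pm\to1$ as $\varepsilon\to0$.

Let $(\mathscr G_n)$ be the natural filtration of $(Z_n)$. Take $s>0$ and
$B\in\mathscr G_m$, and let $n\ge m/(1-\varepsilon)$. Then
\begin{equation}\label{sandwich}
\E\{\one_Be^{-sA_n^-}\}\le\E\{\one_Be^{-sn^{1/2}Z_n}\}\le\E\{\one_Be^{-sA_n^+}\}.
\end{equation}
Indeed, $e^{-sA_n^-}$ is at most the mean of $e^{-sn^{1/2}Z_k}$ over the first window,
and $k\mapsto e^{-sn^{1/2}Z_k}$ is a submartingale. This gives the first inequality.
The second is Jensen's inequality, since $\E\{A_n^+\mid\mathscr G_n\}=n^{1/2}Z_n$.

Letting $n\to\infty$ and then $\varepsilon\to0$ in \eqref{sandwich}, we obtain from
\eqref{windows} that
\[
\E\{\one_Be^{-sn^{1/2}Z_n}\}\longrightarrow\E\{\one_Be^{-sZ}\},\qquad
B\in\textstyle\bigcup_m\mathscr G_m.
\]
The variable $e^{-Z}$ is a function of $(Z_n)$, so it is an $L^1$ limit of linear
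combinations of such indicators, and may be substituted for $\one_B$. Therefore
\[
\E\{(e^{-n^{1/2}Z_n}-e^{-Z})^2\}
=\E\{e^{-2n^{1/2}Z_n}\}-2\,\E\{e^{-Z}e^{-n^{1/2}Z_n}\}+\E\{e^{-2Z}\}\longrightarrow0,
\]
and $n^{1/2}Z_n\to Z$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:abel}, we may apply Proposition \ref{p:tauber} with $Z_n:=W_n$ and
$Z:=(2/(\pi\sigma^2))^{1/2}D_\infty$.
\end{proof}

\section{Proof of Theorem \ref{t:optimal}}\label{s:optimal}

We now assume only \eqref{optimal}. Sections \ref{s:prelim} and \ref{s:tauber} apply as
they stand, so it suffices to prove the conclusions of Proposition \ref{p:abel}. Since
$\psi(1+\theta)$ may be infinite, we modify $g_\theta$ on the negative half-line. Let
\[
f(x):=\begin{cases}1-e^{-x},&x\ge0,\\ \sin x+\cos x-1,&x<0.\end{cases}
\]
This function is bounded and $C^2$, with $f(0)=0$, $f'(0)=1$ and $|f'|\le2$. Moreover,
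$f''$ is bounded and Lipschitz, and $f-f''=1$ on $[0,\infty)$. Take $\theta_0:=1$ and
\[
g_\theta(x):=e^{-x}f(\theta x)/\theta,\qquad \rho_\theta:=(1+\sigma^2\theta^2/2)^{-1}.
\]
Keep $g_0$ and $\rho_0$, and define $\xi_u(\theta)$, $M_n^a(\theta)$ and $R(\theta)$ as
before. The two points of Section \ref{s:abel} that need a new argument are Lemma
\ref{l:dom} and \eqref{drift}.

\begin{proof}[Proof of Lemma \ref{l:dom} under \eqref{optimal}]
Let $\widehat X:=\sum_{|u|=1}|V(u)|e^{-V(u)}$. Since $V(u)^-\le\log_+W_1$ for $|u|=1$, we
have $\widehat X\le\widetilde X+W_1\log_+W_1$. So $G:=W_1+1$ and
$H:=\widehat X+\E\{\widehat X\}+1$ satisfy $\E\{G\log^2G\}+\E\{H\log H\}<\infty$. The
bound $|g_\theta(x)|\le2|x|e^{-x}$ gives the continuity of $\xi_u$, as well as
\[
\xi_u^*\le2e^{-V(u)}\bigl(|V(u)|G_u+H_u\bigr),
\]
where $(G_u,H_u)$ is a copy of $(G,H)$ independent of $\F_{|u|}$. Using
$\varphi(y+z)\le4\varphi(y)+4\varphi(z)$ and \eqref{green}, we get
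\[
\E\Bigl\{\sum_{u\in\T^a}\varphi(\xi_u^*)\Bigr\}\le
c_4\,\E\int\Bigl[|x|G\min\{1,|x|e^{-x}G\}+H\min\{1,e^{-x}H\}\Bigr]U_a(dx).
\]
In the first term, bound the minimum by $1$ if $x\le2\log G$, and by $xe^{-x/2}$
otherwise. In the second, bound it by $1$ if $x\le2\log H$, and by $e^{-x/2}$ otherwise.
By Lemma \ref{l:barrier}(ii), the integral is at most
$c_5[G(1+\log G)^2+H(1+\log H)]$, which has finite mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:optimal}]
With Lemma \ref{l:dom} in hand, \eqref{cont}, \eqref{D} and $r<1$ follow exactly as
before. If $N$ can be infinite, sums over one generation still converge absolutely, and
Fatou's lemma gives \eqref{decomp} with ``$\ge$'' in place of ``$=$''. Then
$r\le\E\{r^N\}$, which still implies $r\le q$. So $D_\infty>0$ almost surely on survival.

By Taylor's formula,
\[
\E\{f(y+\theta S_1)\}=f(y)+\frac{\sigma^2\theta^2}{2}\,[f''(y)+e_\theta(y)],
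\]
where $\sup_y|e_\theta(y)|\le\varepsilon_\theta:=c_6\,\E\{S_1^2\min\{1,\theta|S_1|\}\}$,
and $\varepsilon_\theta\to0$ as $\theta\to0$. With $h_\theta:=f-f''-e_\theta$, this reads
\[
\rho_\theta\,\E\{f(y+\theta S_1)\}=f(y)-(1-\rho_\theta)h_\theta(y).
\]
So $Y_n:=\sum_{|u|=n}g_\theta(V(u))$ satisfies
$\rho\,\E\{Y_{n+1}\mid\F_n\}=Y_n-\frac{1-\rho}{\theta}W_n'$, where
\[
W_n':=\sum_{|u|=n}e^{-V(u)}h_\theta(\theta V(u)).
\]
The same telescoping gives
$M_\infty^a(\theta)=\frac{1-\rho}{\theta}\sum_k\rho^kW_k'$ on $E_a$. The functions
$h_\theta$ are uniformly bounded, and $|h_\theta-1|\le\varepsilon_\theta$ on
$[0,\infty)$. Hence, on $E_a$,
\[
|M_\infty^a(\theta)-R(\theta)|\le\varepsilon_\theta R(\theta)
+c_7\,\theta\sum_{u:\,V(u)<0}e^{-V(u)}.
\]
The last sum is almost surely finite, by Lemma \ref{l:barrier}(i). Thus \eqref{cont} and
\eqref{D} again give $R(\theta)\to D_\infty$ in probability. Since
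$-\log\rho_\theta\sim\sigma^2\theta^2/2$, we obtain \eqref{abel}, and Proposition
\ref{p:tauber} yields \eqref{main}.
\end{proof}

\end{document}
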